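\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,bbm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label={\rm(\arabic*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\jj}{\mathbbm{j}}
\newcommand{\bg}{\mathbbm{g}}
\newcommand{\bp}{\mathbbm{p}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

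\begin{document}
\title{Rohrlich's Theorem for meromorphic modular functions in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and statement of results}

Jensen's formula computes the mean of $\log|f|$ over a circle from the zeros and poles of $f$. Rohrlich \cite{Ro} found an analogue for the modular curve, and Bringmann and Kane \cite{BK} extended it to means weighted by polynomials in the $j$-function. Write $z=x+iy\in\H$ and $q:=e^{2\pi iz}$, let $\Delta_0:=-y^2(\partial_x^2+\partial_y^2)$, and put $\|f\|:=y^{k/2}|f|$ if $f$ has weight $k$. Let $\omega_\z$ be the order of the stabilizer of $\z\in\H$ in $\PSL_2(\Z)$, and let $j_n=q^{-n}+O(q)\in\C[j]$. Bringmann and Kane constructed sesquiharmonic Maass forms $\jj_n$ with $\Delta_0(\jj_n)=j_n$, the first being $\jj_0=\frac16\log\|\Delta\|+1$, where $\Delta$ is the discriminant. In terms of the regularized Petersson inner product, their result reads as follows.

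\begin{theorem}[Rohrlich \cite{Ro} for $n=0$, Bringmann--Kane \cite{BK}]\label{thm:BK}
For each $n\in\N_0$ there is a constant $c_n$ such that all meromorphic modular forms $f=1+O(q)$ of weight $k$ for $\SL_2(\Z)$ satisfy
\[
\langle j_n,\log\|f\|\rangle=-2\pi\sum_{\z\in\SL_2(\Z)\backslash\H}\frac{\ord_\z(f)}{\omega_\z}\jj_n(\z)+\frac{k}{12}c_n .
\]
\end{theorem}

Cogdell, Jorgenson, and Smajlovi\'c \cite{CJS} carried this over to Fuchsian groups with one cusp, and Jeon, Kang, Kim, and Matsusaka \cite{JKKM} to $\Gamma_0(N)$. The associated generating functions were studied for general groups with a cusp in \cite{BJS}. For $n=0$ there are also extensions by K\"uhn \cite{Kuehn} and Funke \cite{Fu}, and an analogue for hyperbolic $3$-space \cite{HIPT}. In all of these versions of Theorem \ref{thm:BK}, the function in the first argument has no singularities outside of the cusps.

We replace $j_n$ by an arbitrary meromorphic modular function $g$, and $\SL_2(\Z)$ by an arbitrary irreducible lattice acting on a bounded symmetric domain. The first step is a prerequisite for the second, because in dimension at least two every non-constant modular function has poles inside the domain.

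We begin with dimension one, where no hypothesis is needed. Let $\Gamma\subset\PSL_2(\R)$ be any Fuchsian group of finite covolume, with or without cusps, and let $\Xb$ be the compactification of $X:=\Gamma\backslash\H$. A \emph{meromorphic modular form of weight $k\in\R$} is a meromorphic function $f\ne0$ on $\H$ such that $\|f\|$ is $\Gamma$-invariant and such that the expansion of $f$ at each cusp $\z$, scaled to width one, has the form $q^{\nu}(a_\z(f)+O(q))$ with $\nu\in\R$ and $a_\z(f)\neq0$. For a cusp $\z$ we set $\ord_\z(f):=\nu$ and $\omega_\z:=1$, and we write $c_{g,\z}(0)$ for the constant term of $g$ at $\z$. For $\z\in\H$, we let $\omega_\z$ be the order of the stabilizer in $\Gamma$ and put
\[
|a_\z(f)|:=\lim_{z\to\z}\|f(z)\|\left|\tfrac{z-\z}{z-\overline\z}\right|^{-\ord_\z(f)} .
\]
Let $\langle g,u\rangle_T$ be the integral of $gu\,d\mu$, with $d\mu:=y^{-2}dxdy$, over $X$ with every cusp cut off at height $T$. Around singularities in $\H$ we remove hyperbolic discs and let their radii tend to zero. Set $\langle g,u\rangle:=\lim_{T\to\infty}\langle g,u\rangle_T$. Since $u$ is real in all of our theorems, we omit complex conjugation throughout.

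\begin{theorem}\label{thm:curves}
Let $g$ be a meromorphic function on $\Xb$ and let $p\in\Xb$. Then there are a polar sesquiharmonic Maass form $\bg$ of weight zero with $\Delta_0(\bg)=g$ and a constant $c$ such that, for every meromorphic modular form $f$ of any weight $k\in\R$, we have as $T\to\infty$
\begin{multline*}
\langle g,\log\|f\|\rangle_T=-2\pi\sum_{\z\in\Xb}\frac{\ord_\z(f)}{\omega_\z}\bg(\z)+\langle g,1\rangle\log|a_p(f)|+kc\\
-2\pi\log(T)\sum_{\z\in\Xb\setminus X}\ord_\z(f)c_{g,\z}(0)+o(1).
\end{multline*}
In particular, $\langle g,\log\|f\|\rangle$ exists if and only if the last sum vanishes.
\end{theorem}

\begin{remark}
At a singularity of $\bg$, the number $\bg(\z)$ is the constant term defined in Lemma \ref{lem:construction}. Thus the divisor of $f$ may contain cusps and poles of $g$. The proof also applies if $g$ is locally the sum of a meromorphic and an antimeromorphic function, in which case $\bg$ is biharmonic. This covers the harmonic Niebur Poincar\'e series of \cite{CJS,JKKM}.
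\end{remark}

For $g=j_n$ we obtain the following, with $\gamma$ denoting Euler's constant. The value of $c_n$ can also be extracted from \cite[Corollary 2]{CJS}.

\begin{corollary}\label{cor:jn}
For $n\in\N$, Theorem \ref{thm:BK} holds for all $f=q^\nu(1+O(q))$ with $\nu\in\Z$, and
\[
c_n=\langle j_n,\log\|\Delta\|\rangle=48\pi\sum_{ab=n}a\left(\log\left(\tfrac{4\pi a}{b}\right)-\gamma-1\right).
\]
\end{corollary}

We now turn to our main results. Let $D$ be a bounded symmetric domain of dimension $d\ge2$, and let $\theta_D$, $\Delta_D\geq 0$, and $d\mu$ be the K\"ahler form, the Laplacian, and the volume element of its Bergman metric. Let $\Gamma\subset\operatorname{Aut}(D)^0$ be an irreducible lattice, for instance a Hilbert, Picard, or Siegel modular group. Passing to a subgroup of finite index only multiplies inner products by the index, so we assume that $\Gamma$ is neat. Then $X:=\Gamma\backslash D$ has a smooth projective toroidal compactification $\Xb$ whose boundary $B$ is a (possibly empty) normal crossing divisor. For arithmetic $\Gamma$ see \cite{AMRT}. By Margulis' arithmeticity theorem, the remaining non-compact cases are ball quotients, for which see \cite{Mok}.

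Let $L$ be the canonical bundle of $\Xb$ twisted by $B$. A meromorphic modular form of weight $k\in\Z$ is a meromorphic section $f\neq0$ of $L^k$. Weights are thus measured in powers of the Jacobian, and fractional weights reduce to this case on raising $f$ to a power. We write $\|\cdot\|$ for the Petersson metric on $L$, which is singular along $B$, and we also fix a smooth metric $|\cdot|$ on $L$. For a divisor $Z$ on $\Xb$, let $|s_Z|$ be the length of the canonical section of $\mathcal O(Z)$ in some smooth metric.

Fix a meromorphic function $g$ on $\Xb$, and let $S$ be the union of $B$ and the polar divisor of $g$. Choose a smooth function $\chi:[0,\infty)\to[0,1]$ which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$, and define
\begin{equation}\label{eq:inner}
\langle g,u\rangle:=\lim_{\eps\to0^+}\int_X\chi_\eps\,g\,u\,d\mu,\qquad \chi_\eps:=\chi\left(\tfrac{|s_S|}{\eps}\right).
\end{equation}
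Values at points are now replaced by integrals over prime divisors $Z$. Given a K\"ahler form $\theta$, let $\Delta_\theta\ge0$ be its Laplacian, $d\mu_\theta$ its volume element, and $d\mu_Z$ the induced volume element on $Z$. For a distribution $\bg$ which is smooth near $Z\setminus S$, we set
\begin{equation}\label{eq:gZ}
\bg(Z):=\lim_{\eps\to0^+}\int_Z\chi_\eps\,\bg\,d\mu_Z\qquad\text{if }Z\not\subset S.
\end{equation}
For the finitely many components $Z$ of $S$, we define $\bg(Z)$ by integrating over shrinking tubes around $Z$; see \eqref{eq:tube}. The existence of these limits is part of the following statements.

\begin{theorem}\label{thm:main}
Let $g$ be any meromorphic function on $\Xb$.
\begin{enumerate}
\item For every meromorphic modular form $f$, the limit $\langle g,\log\|f\|\rangle$ exists. It is independent of $\chi$, of the metric on $\mathcal O(S)$, and of $\Xb$.
\item Let $\theta$ be a K\"ahler form on $\Xb$ and let $p\in\Xb$. There are a constant $c$ and a distribution $\bg$ on $\Xb$, which outside of $S\cup\{p\}$ is a smooth solution of $\Delta_\theta(\bg)d\mu_\theta=g\,d\mu$, such that
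\begin{equation}\label{eq:main}
\langle g,\log\|f\|\rangle=-2\pi\sum_{Z}\ord_Z(f)\,\bg(Z)+\langle g,1\rangle\log|f(p)|+kc
\end{equation}
for every meromorphic modular form $f$ of any weight $k$ whose divisor does not pass through $p$. Here $Z$ runs through the prime divisors of $\Xb$. If $\langle g,1\rangle=0$, then \eqref{eq:main} holds for all $f$, with the middle term omitted.
\end{enumerate}
\end{theorem}

\begin{remark}
Nothing is assumed about the singularities of the divisors of $f$ and $g$, or about how they meet each other and the boundary. The value $f(p)$ takes the place of the constant term in Theorem \ref{thm:BK}, and $\langle g,1\rangle=0$ can always be arranged by subtracting a constant from $g$. For $g=1$ and Borcherds products $f$, the left-hand side of \eqref{eq:main} was evaluated in a different form by Kudla \cite{Kudla} and by Bruinier and K\"uhn \cite{BrK}.
\end{remark}

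In dimension one the choice of $\theta$ is immaterial, by conformal invariance. If $X$ is compact, then we may take $\theta=\theta_D$ and obtain $\Delta_D(\bg)=g$. Otherwise $\theta_D$ is singular along $B$. We show that it can nevertheless be used under the hypothesis of Theorem \ref{thm:BK}, namely that $f$ has neither zeros nor poles at the boundary.

\begin{theorem}\label{thm:invariant}
Let $g$ be any meromorphic function on $\Xb$ and let $p\in B$. There are a constant $c$ and a distribution $\bg$ on $X$, which outside of the poles of $g$ is a smooth solution of $\Delta_D(\bg)=g$, such that \eqref{eq:main} holds with $\theta=\theta_D$ for every meromorphic modular form $f$ whose divisor does not meet $B$.
\end{theorem}

\begin{remark}
For Hilbert and Picard modular groups, the hypothesis says that $f$ is holomorphic and non-zero at the cusps. The poles of $g$ may pass through the cusps. We do not know whether $\theta_D$ can also be used for divisors that meet $B$, such as those of Siegel modular forms of non-zero weight. For these we rely on the auxiliary form $\theta$ of Theorem \ref{thm:main}.
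\end{remark}

Like its predecessors, Theorem \ref{thm:curves} rests on Green's identity. For $d\ge2$ we use the method of Herrera and Lieberman \cite{HL} for constructing principal values by resolution of singularities, together with smooth cutoffs depending on independent parameters, as in the work of Bj\"ork and Samuelsson \cite{BS}. We adapt it to the singular measure $d\mu$ and to the fundamental solution of a K\"ahler Laplacian. The resulting exchange of integrals is akin to the commutativity of the star product of Gillet and Soul\'e \cite{GS}.

Section \ref{sec:construction} constructs $\bg$ in dimension one, and Section \ref{sec:curves} contains the proofs of Theorem \ref{thm:curves} and Corollary \ref{cor:jn}. In Section \ref{sec:pv} we establish a convergence theorem for principal values, which we apply to the invariant measure in Section \ref{sec:boundary}. Theorem \ref{thm:main} is completed in Section \ref{sec:divisors}, and Theorem \ref{thm:invariant} is proved in Section \ref{sec:invariant}.

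\section{Special functions and the construction in dimension one}\label{sec:construction}

\subsection{Local solutions}
We treat Fourier and elliptic expansions together. At $\z\in\Xb$ we use the parameter $t=re^{i\vartheta}$, where $t:=q$ at a cusp and $t:=\frac{z-\z}{z-\overline\z}$ otherwise. Define
\[
(m(r),\ell(r),\iota_\z):=\begin{cases}
\left(\frac1{r\log^2(r)},\ \log(y),\ 1\right)&\text{if $\z$ is a cusp},\\[4pt]
\left(\frac{4r}{(1-r^2)^2},\ \log\left(1-r^2\right),\ 0\right)&\text{otherwise}.
\end{cases}
\]
In both cases
\[
d\mu=m(r)\,drd\vartheta,\qquad \Delta_0=-\frac1{rm(r)}\left((r\partial_r)^2+\partial_\vartheta^2\right),\qquad \Delta_0(\ell)=1 .
\]
For $n\in\N$, let
\[
\beta_n(r):=\frac{1}{2n}\left(r^{-n}\int_0^rm(v)\,dv+r^n\int_r^{\frac12}v^{-2n}m(v)\,dv\right).
\]

\begin{lemma}\label{lem:beta}
We have $\Delta_0(\beta_n(r)e^{\pm in\vartheta})=r^{-n}e^{\pm in\vartheta}$. As $r\to0^+$, both $\beta_n(r)$ and $r\beta_n'(r)$ are $o(r^{-n})$.
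\end{lemma}

\begin{proof}
Differentiation gives
\[
r\beta_n'(r)=\frac12\left(-r^{-n}\int_0^rm(v)\,dv+r^n\int_r^{\frac12}v^{-2n}m(v)\,dv\right),\qquad (r\partial_r)^2\beta_n=n^2\beta_n-r^{1-n}m .
\]
This yields the first claim. The second follows by dominated convergence, since $m$ is integrable near $0$.
\end{proof}

\subsection{The function $\bg$}
Near $\z$ we have, with a finite sum,
\[
g=c_{g,\z}(0)+\sum_{n\ne0}c_{g,\z}(n)r^{-|n|}e^{in\vartheta}+O(r).
\]
Integrating over $\vartheta$ first shows that $\langle g,1\rangle$ exists. Let $\lambda_\z:=0$ for $\z\neq p$, leave $\lambda_p\in\C$ to be chosen, and set
\[
\bp_\z:=\lambda_\z\log(r)+c_{g,\z}(0)(\ell(r)+\iota_\z)+\sum_{n\ne0}c_{g,\z}(n)\beta_{|n|}(r)e^{in\vartheta}.
\]
This is invariant under the stabilizer of $\z$, because only multiples $n$ of $\omega_\z$ occur. Let $\Sigma$ consist of $p$, the cusps, and the poles of $g$.

\begin{lemma}\label{lem:construction}
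For a suitable $\lambda_p$ there is a $\Gamma$-invariant function $\bg$, smooth outside of $\Sigma$, which satisfies $\Delta_0(\bg)=g$ and has the following property. For every $\z\in\Xb$ there is a number $\bg(\z)$ such that $F_\z:=\bg-\bp_\z-\bg(\z)$ and $r\partial_rF_\z$ are $O(r^{1/2})$. For $\z\notin\Sigma$, this number is the value of $\bg$ at $\z$.
\end{lemma}

\begin{proof}
Multiply each $\bp_\z$ with $\z\in\Sigma$ by a radial cutoff function that equals one near $\z$, and let $\bp$ be the sum. Then $h:=g-\Delta_0(\bp)$, computed outside of $\Sigma$, extends smoothly to $\H$ and is $O(r)$ at the cusps. The integral $\int_Xh\,d\mu$ is an affine function of $\lambda_p$ with slope $-2\pi/\omega_p$, so we may choose $\lambda_p$ to make it vanish.

On the compact Riemann surface $\Xb$, the form $h\,d\mu$ has a density in $L^s$ for some $s>1$. Hence the conformally invariant equation $\Delta_0(F)d\mu=h\,d\mu$ has a solution $F\in W^{2,s}(\Xb)$. It is continuous, and it is smooth on $\H$ by elliptic regularity. At a cusp, its Euclidean Laplacian in $t$ is $O(r^{-1}\log^{-2}(r))$, which is square integrable. Thus $F$ lies locally in $W^{2,2}$ and $F-F(0)=O(r^{1/2})$. The interior gradient estimate on discs of radius $r/2$ then gives $r\partial_rF=O(r^{1/2})$. We take $\bg:=\bp+F$.
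\end{proof}

\section{Green's identity and the proofs of Theorem \ref{thm:curves} and Corollary \ref{cor:jn}}\label{sec:curves}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Let $u:=\log\|f\|$, so that $\Delta_0(u)=\frac k2$ away from the divisor of $f$. Remove from $\Xb$ small discs around the points of $\Sigma$ and of this divisor, those at the cusps being $\{y>T\}$, and call the rest $X'$. Green's identity gives
\begin{equation}\label{eq:green}
\int_{X'}gu\,d\mu=\frac k2\int_{X'}\bg\,d\mu+2\pi\sum_\z\frac{[u,\bg]_\z}{\omega_\z},\qquad [u,v]_\z:=\frac1{2\pi}\int_0^{2\pi}\left(u\,r\partial_rv-v\,r\partial_ru\right)d\vartheta,
\end{equation}
where the last integral is taken over the boundary of the disc at $\z$.

With $\nu:=\ord_\z(f)$, we have
\[
u=\nu\log(r)+\tfrac k2\ell(r)+\log|a_\z(f)|+u_1,
\]
where $u_1$ is harmonic near $t=0$ and vanishes there. For $\z\in\H$ this uses $y=\im(\z)(1-r^2)|1-t|^{-2}$. The function $u_1$ has mean zero on circles, and its $n$-th Fourier coefficient is $O(r^{|n|})$, as is that of $r\partial_ru_1$. By Lemma \ref{lem:beta}, the terms of $\bp_\z$ with $n\ne0$ therefore contribute $o(1)$ to $[u,\bg]_\z$. By Lemma \ref{lem:construction}, so does $F_\z$. For the radial terms we have
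\[
[1,\log(r)]_\z=1,\qquad[1,\ell]_\z=o(1),\qquad[\log(r),\ell]_\z=\iota_\z(1-\log(T))+o(1).
\]
Altogether,
\[
[u,\bg]_\z=-\nu\bg(\z)+\lambda_\z\log|a_\z(f)|-\iota_\z\nu c_{g,\z}(0)\log(T)+\tfrac k2\iota_\z\lambda_\z(\log(T)-1)+o(1).
\]
Taking $f$ constant in \eqref{eq:green} shows that $2\pi\lambda_p=\omega_p\langle g,1\rangle$. The theorem now follows from \eqref{eq:green}, with
\[
c:=\frac12\lim_{T\to\infty}\Big(\langle\bg,1\rangle_T+\iota_p\langle g,1\rangle(\log(T)-1)\Big).
\]
This limit exists because the mean of $\bg$ over a circle around $\z$ is $\lambda_\z\log(r)+O(1+|\ell(r)|)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jn}]
Take $g=j_n$ and $p=i\infty$. By \cite[Lemmas 2.3 and 4.3]{BK}, the zeroth Fourier coefficient of $\jj_n$ is a multiple of $y$, and the $l$-th one is $o(e^{2\pi|l|y})$ for $l\ne0$. The latter also holds for $\bg$. Hence the invariant harmonic function $\jj_n-\bg$ equals a multiple of $y$ plus a bounded function near the cusp, so it is constant by the maximum principle. We may thus take $\bg=\jj_n$, and then $\bg(i\infty)=0$. As $j_n$ has constant term zero, Theorem \ref{thm:curves} gives the first claim. The choice $f=\Delta$ gives $c_n=\langle j_n,\log\|\Delta\|\rangle$.

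Let $E(z,s)$ be the real-analytic Eisenstein series and $\zeta^*(s):=\pi^{-s/2}\Gamma(\frac s2)\zeta(s)$. As $y\to\infty$, the $n$-th Fourier coefficient of $E(z,s)$ is asymptotic to $\frac{e^{-2\pi ny}}{n\zeta^*(2s)}\sum_{ab=n}a^sb^{1-s}$, and this relation may be differentiated in $y$. Green's identity therefore yields
\[
\langle j_n,E(\cdot,s)\rangle=-\frac{Q(s)}{s-1},\qquad Q(s):=\frac{4\pi}{s\zeta^*(2s)}\sum_{ab=n}a^sb^{1-s},
\]
with uniform convergence for $s$ on a small circle around $1$. Kronecker's limit formula states that
\[
E(z,s)=\frac3\pi\left(\frac1{s-1}+\kappa\right)-\frac{\log\|\Delta(z)\|}{2\pi}+O(s-1),\qquad\kappa:=\gamma-\log(4\pi)-2\frac{(\zeta^*)'(2)}{\zeta^*(2)}.
\]
Comparing Laurent coefficients gives $\frac3\pi\langle j_n,1\rangle=-Q(1)$ and then $c_n=2\pi(Q'(1)-\kappa Q(1))$. Since $\zeta^*(2)=\frac\pi6$, this is the stated value.
\end{proof}

\section{Principal values}\label{sec:pv}

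Let $M$ be a compact complex manifold of dimension $n$ with a normal crossing divisor $N$. We call coordinates $t=(t_1,\dots,t_n)$ centered at a point of $M$ \emph{adapted} if $N\subset\{t_1\cdots t_n=0\}$ in the chart. We write $|t|:=(|t_1|,\dots,|t_n|)$.

The functions that we have to integrate are not smooth along $N$, but they become smooth once $|t|$ is regarded as an independent variable. To make this precise, we call a smooth function $\Phi(t,r)$ on $\{|t_i|\le\delta\}\times(0,\delta]^n$ a \emph{symbol} if $\Phi$ and each of its derivatives with respect to $t$ and $\overline t$ are bounded. A positive function $A$ on $M\setminus N$ is \emph{tame} if, in all adapted coordinates and for $\delta$ sufficiently small,
\[
\log A(t)=a(|t|)+\Phi(t,|t|)
\]
with a real continuous function $a$ on $(0,\delta]^n$ and a real symbol $\Phi$. A measure is tame if its density with respect to a smooth volume element is. Products and real powers of tame functions are tame. So is every function which is locally the absolute value of a monomial times a smooth positive function.

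\begin{lemma}\label{lem:taylor}
Let $\alpha\in\N_0^n$, and let $\Psi$ be smooth on $\{|t_i|\le\delta\}$. With $t_i=r_ie^{i\vartheta_i}$, we have uniformly in $r$
\[
\left|\int_{[0,2\pi]^n}t^{-\alpha}\Psi(t)\,d\vartheta\right|\ll_\alpha\|\Psi\|_{C^{\alpha_1+\dots+\alpha_n}}.
\]
\end{lemma}

\begin{proof}
For $n=1$, the Taylor monomials $t^i\overline t^{\,j}$ of $\Psi$ with $i+j<\alpha$ contribute zero, and the remainder is $O(r^\alpha\|\Psi\|_{C^\alpha})$. For $n>1$, apply this to the function of $t_1$ obtained by integrating over $\vartheta_2,\dots,\vartheta_n$, and bound its derivatives by induction.
\end{proof}

Let $\mathcal F$ be the space of smooth functions $F(x,\tau_0,\dots,\tau_l)$ on $M\times\R^{l+1}$ such that $F$ and each of its derivatives are $O(1+|\tau_0|)$. A subset of $\mathcal F$ is \emph{bounded} if each of these estimates is uniform on it. For example, the functions $\chi(e^{\tau_i}/\eps)$ with $\eps>0$ form a bounded set, as they are translates of one another.

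\begin{proposition}\label{prop:pv}
Let $g$ be meromorphic on $M$ with poles in $N$. Let $A_0,\dots,A_l$ and the measure $d\nu$ be tame, and suppose that $\int_M(1+|\log A_0|)\,d\nu<\infty$. Then there is a linear functional $I$ on $\mathcal F$ with the following properties.
\begin{enumerate}
\item We have $I(F)=\int_Mg(x)F(x,\log A_0(x),\dots,\log A_l(x))\,d\nu(x)$ whenever this integral converges absolutely.
\item The functional $I$ is bounded on bounded sets. If a bounded sequence $(F_j)$ converges pointwise to $F\in\mathcal F$, then $I(F_j)\to I(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a finite partition of unity subordinate to small adapted polydiscs, and let $\phi$ be one of its members. On its polydisc, write
\[
g=t^{-\alpha}g_0,\qquad\log A_i=a_i(|t|)+\Phi_i(t,|t|),\qquad d\nu=e^{a(|t|)+\Phi(t,|t|)}d\lambda,
\]
with $g_0$ holomorphic and $d\lambda$ the Lebesgue measure. For independent variables $t$ and $r$, put
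\[
\Psi_F(t,r):=\phi(t)g_0(t)e^{\Phi(t,r)}F\big(t,a_0(r)+\Phi_0(t,r),\dots,a_l(r)+\Phi_l(t,r)\big).
\]
By the chain rule, every $C^j$-norm of $\Psi_F(\cdot,r)$ is $O(1+|a_0(r)|)$, uniformly for $F$ in a bounded set. We define $I(F)$ as the sum over all $\phi$ of
\[
\int_{(0,\delta]^n}\left(\int_{|t|=r}t^{-\alpha}\Psi_F(t,r)\,d\vartheta\right)e^{a(r)}r_1\cdots r_n\,dr .
\]
By Lemma \ref{lem:taylor}, the inner integral is $O(1+|a_0(r)|)$. Since $\Phi$ and $\Phi_0$ are bounded, the hypothesis says that this majorant is integrable against $e^{a(r)}r_1\cdots r_n\,dr$. Now (1) is Fubini's Theorem, and (2) follows by dominated convergence, first in $\vartheta$ and then in $r$.
\end{proof}

\section{The Petersson metric near the boundary}\label{sec:boundary}

From now on $d\geq2$. Define a function $\psi$ on $X$ by $\|\cdot\|=e^\psi|\cdot|$ on $L$. Up to a constant factor, the Petersson norm of a holomorphic $d$-form $\eta$ is given by $\|\eta\|^2d\mu=|\eta\wedge\overline\eta|$. Hence
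\begin{equation}\label{eq:mu}
d\mu=e^{-2\psi}|s_B|^{-2}d\mu_0
\end{equation}
for a smooth volume element $d\mu_0$ on $\Xb$.

\subsection{Boundary charts}
We recall the local structure of $\Xb$ from \cite[Chapters III and IV]{AMRT}; see also \cite[Sections 3 and 4]{Mu}, and \cite{Mok} for the ball. A rational boundary component realizes $D$ as a Siegel domain
\[
\{(u,v,\tau):\ Y:=\im(u)-h_\tau(v,v)\in C\}.
\]
Here $C$ is an open convex cone whose closure contains no line, and a linear group $G_C$ acts transitively on $C$. The unipotent radical of the corresponding parabolic subgroup acts with Jacobian one and is transitive on the fibers of $(Y,\tau)$. The action of $G_C$ on $Y$ is induced by automorphisms of $D$ which fix $\tau$ and have constant Jacobian. The Euclidean density of $d\mu$ is therefore $P(Y)^{-1}$ times a smooth positive function of $\tau$, where $P>0$ is smooth on $C$ and
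\begin{equation}\label{eq:relinv}
P(\sigma Y)/P(Y)\ \text{ is independent of $Y$ for each }\sigma\in G_C .
\end{equation}

Each point of $B$ is the center of a chart $(q_1,\dots,q_l,\zeta)$, obtained from such a realization, in which $B=\{q_1\cdots q_l=0\}$. Here $q_i=e^{2\pi iu_i}$, where $u_1,\dots,u_l$ are the coordinates of $u$ along vectors $e_1,\dots,e_l\in\overline C$ which are part of a basis of the lattice of translations in $\Gamma$ and satisfy $e_1+\dots+e_l\in C$. With $y_i:=-\frac1{2\pi}\log|q_i|$, we have
\begin{equation}\label{eq:psi}
Y=\sum_{i=1}^ly_ie_i+Y_0(\zeta),\qquad\psi=\tfrac12\log P(Y)+\psi_0,
\end{equation}
where $Y_0$ and $\psi_0$ are smooth on the whole chart. Let $C_1$ be the convex set of points of $C$ at distance at least one from $\partial C$. Note that the distance of $\sum y_ie_i$ from $\partial C$ tends to infinity with $\min_i y_i$.

\begin{lemma}\label{lem:P}
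Every derivative of $\log P$ of positive order is bounded on $C_1$.
\end{lemma}

\begin{proof}
Fix $Y_*\in C$, and write $Y\in C_1$ as $\sigma Y_*$ with $\sigma\in G_C$. If $|v|<1$, then $Y\pm v\in C$, so $\sigma^{-1}v$ lies in the bounded set $(C-Y_*)\cap(Y_*-C)$. Thus the norm of $\sigma^{-1}$ is bounded independently of $Y$. By \eqref{eq:relinv},
\[
\log P(Y+v)-\log P(Y)=\log P\left(Y_*+\sigma^{-1}v\right)-\log P(Y_*).
\]
Differentiating at $v=0$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:tame}
Let $M$ and $N$ be as in Section \ref{sec:pv}, and let $\varpi:M\to\Xb$ be holomorphic with $\varpi^{-1}(B)\subset N$. Then $e^{\psi\circ\varpi}$ is tame.
\end{lemma}

\begin{proof}
We only need to consider adapted coordinates $t$ at a point that maps to $B$. In the chart centered at its image, each $q_i\circ\varpi$ is a unit times a non-constant monomial $t^{\alpha^{(i)}}$. Hence $Y\circ\varpi=Y_1(|t|)+Y_2(t)$, where $Y_2$ is smooth and
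\[
Y_1(r):=-\frac1{2\pi}\sum_{i}\log\left(r^{\alpha^{(i)}}\right)e_i .
\]
For small $\delta$, the segment from $Y_1(r)$ to $Y_1(r)+Y_2(t)$ lies in $C_1$ for all $r$ and $t$. By Lemma \ref{lem:P}, the function $\log P(Y_1(r)+Y_2(t))-\log P(Y_1(r))$ is a symbol. Now use \eqref{eq:psi}.
\end{proof}

\subsection{Integrability}
The next lemma is the reason why the term $\log(T)$ of Theorem \ref{thm:curves} has no counterpart for $d\ge2$.

\begin{lemma}\label{lem:L1}
The function $\psi$ and the functions $\log|s_Z|$, for all divisors $Z$ on $\Xb$, are $\mu$-integrable.
\end{lemma}

\begin{proof}
It suffices to work in a small boundary chart. We first show that $y_i$ is integrable. View $e_i$ as a nilpotent element of the Lie algebra of $\operatorname{Aut}(D)$. Varying $u_i$ alone maps a fixed upper half-plane holomorphically into $D$. By the Schwarz Lemma, the vector field generated by $e_i$ thus has length $O(y_i^{-1})$ at a point $z\in D$ over the chart.

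By reduction theory (\cite{Bo}, or \cite{GR} in rank one), we may write $z=\gamma ho$, where $o$ is a base point, $\gamma\in\Gamma$, and $h$ lies in one of finitely many translates of Siegel sets. Put $e:=\Ad(\gamma^{-1})e_i$. As $\exp(e)\in\Gamma\setminus\{1\}$ and $\Gamma$ is discrete, we have $|e|\gg1$. The length of the vector field at $z$ is comparable to the norm of the non-compact Cartan component of $\Ad(h^{-1})e$. Both Cartan components of a nilpotent element have the same norm, because its Killing square vanishes. It follows that $y_i\ll\|\Ad(h)\|$.

Let $a$ be the split torus component of $h$. Then $\|\Ad(h)\|\ll a^{\beta}$, where $\beta$ is the highest root of the relative root system, which is irreducible since $\Gamma$ is. The Haar measure on a Siegel set is $a^{-2\varrho}da$ times a finite measure, where $2\varrho$ is the sum of the positive roots with multiplicities. So $y_i$ is integrable provided that every simple root has a positive coefficient in $2\varrho-\beta$. This can only fail if $\beta$ is the only positive root and has multiplicity one. In that case the group is locally isomorphic to $\SL_2(\R)$, contradicting $d\ge2$.

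By \eqref{eq:psi} and Lemma \ref{lem:P}, we have $\psi\ll1+\sum y_i$, so $\psi$ is integrable. They also show that the density of $d\mu$ is comparable to a function of $|q_1|,\dots,|q_l|$ alone. Now let $\varphi\neq0$ be holomorphic in the coordinates $t=(q,\zeta)$. The function $\log|\varphi|$ is bounded above. By Jensen's formula in each variable, its mean over the torus $|t|=r$ is at least $\log(|b|r^\alpha)$, where $bt^\alpha$ is the lexicographically first term of $\varphi$. Hence
\[
\int\big|\log|\varphi|\big|\,d\mu\ll\int\Big(1+\sum_iy_i+\sum_j\big|\log|\zeta_j|\big|\Big)d\mu<\infty.\qedhere
\]
\end{proof}

\subsection{Existence of the inner product}
For a prime divisor $Z$ and $0<\eps\le1$, let
\[
w_{Z,\eps}:=\left(1-\chi\left(\tfrac{|s_Z|}{\eps}\right)\right)\log\left(\tfrac{|s_Z|}\eps\right).
\]

\begin{lemma}\label{lem:exist}
The limit \eqref{eq:inner} exists if $u\in C^\infty(\Xb)$, $u=\psi$, or $u=\log|s_Z|$. It does not depend on $\chi$ or on the metric on $\mathcal O(S)$, and it is unchanged if $|s_S|$ is replaced by $\|h\|$ for a cusp form $h\neq 0$ that vanishes on the poles of $g$. Moreover, the following hold.
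\begin{enumerate}
\item The map $\phi\mapsto\langle g,\phi\rangle$ is a distribution on $\Xb$. The integrals $\int_X\chi_\eps g\phi\,d\mu$ are bounded uniformly in $\eps$ and in $\phi$ from a bounded subset of $C^\infty(\Xb)$.
\item We have $\langle g,w_{Z,\eps}\rangle\to0$ as $\eps\to0^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hironaka's Theorem \cite{Hi}, there are a modification $M\to\Xb$ and a normal crossing divisor $N\subset M$ containing the exceptional locus and the preimages of $S$, $Z$, and the divisor of $h$. By \eqref{eq:mu} and Lemma \ref{lem:tame}, the pullbacks of $d\mu$, $e^\psi$, $|s_Z|$, $|s_S|$, and $\|h\|$ are tame. By Lemma \ref{lem:L1}, we may apply Proposition \ref{prop:pv} with $d\nu=d\mu$, with $A_0=e^\psi$ or $A_0=|s_Z|$, and with $A_1,\dots,A_l$ any finite list of the permitted cutoff norms.

Let $F:=\phi(x)$ or $F:=\tau_0$. For $i\geq 1$ the function $\chi(A_i/\eps)g$ is bounded, so the integral in \eqref{eq:inner}, formed with $A_i$, equals $I(\chi(e^{\tau_i}/\eps)F)$. This tends to $I(F)$ for every $i$ and $\chi$, which proves the first assertions. Part (1) follows from Proposition \ref{prop:pv} (2). So does part (2), since the functions $(1-\chi(e^{\tau_0}/\eps))(\tau_0-\log(\eps))$ with $0<\eps\le1$ form a bounded subset of $\mathcal F$ and tend to zero pointwise.
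\end{proof}

\section{Integrals over divisors and the proof of Theorem \ref{thm:main}}\label{sec:divisors}

In this section, $\theta$ is a K\"ahler form on an open set $\Omega\subset\Xb$. We identify functions on $\Omega$ with distributions by means of $d\mu_\theta$.

\subsection{The parametrix}
Let $\rho(z,w)$ be the square of the geodesic distance, which is smooth near the diagonal. Hadamard's construction in the even real dimension $2d$ (see \cite[Chapter 5]{Ga} and \cite[Section 17.4]{Ho}), with the coefficient of the logarithm summed by Borel's Lemma, gives a real kernel
\begin{equation}\label{eq:hadamard}
G=U_0\rho^{1-d}+U_1\log(\rho)\qquad\text{with}\qquad\Delta_{\theta}\big(G(z,\cdot)\big)=\delta_z-R(z,\cdot).
\end{equation}
Here $U_0$, $U_1$, and $R$ are smooth on $\Omega\times\Omega$ and properly supported in a small neighborhood of the diagonal, and $U_0>0$ on the diagonal. The K\"ahler condition makes $\rho$ compatible with resolution of singularities.

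\begin{lemma}\label{lem:distance}
In holomorphic coordinates, and for $z$ close to $w$, we have $\rho(z,w)=|\mathcal A(z,w)(z-w)|_w^2$. Here $\mathcal A$ is a smooth function with values in $\operatorname{GL}_d(\C)$, and $|\cdot|_w$ is the Hermitian norm on the tangent space at $w$.
\end{lemma}

\begin{proof}
Let $z(s)$ be the geodesic with $z(0)=w$ and $\dot z(0)=v$. The mixed Christoffel symbols of a K\"ahler metric vanish, so $\ddot z^k=-\sum_{i,j}\Gamma_{ij}^k\dot z^i\dot z^j$. Read this as a complex linear differential equation for $\dot z$, whose coefficient matrix $(-\sum_i\Gamma^k_{ij}\dot z^i)$ is smooth in $(s,w,v)$ and vanishes for $v=0$. Integrating its fundamental matrix over $[0,1]$ gives $z(1)-w=\mathcal B(w,v)v$, with $\mathcal B$ a smooth complex matrix and $\mathcal B(w,0)$ the identity. Since $v$ is a smooth function of $(z(1),w)$ and $\rho=|v|_w^2$, we may take $\mathcal A:=\mathcal B^{-1}$.
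\end{proof}

\subsection{A local form of the formula}
Let $\bg$ be a distribution on $\Omega$ such that
\begin{equation}\label{eq:weak}
\bg(\Delta_\theta\phi)=\langle g,\phi\rangle\qquad\text{for all }\phi\in C_c^\infty(\Omega).
\end{equation}
By elliptic regularity, $\bg$ is smooth outside of $S$. Let $Z$ be a prime divisor of $\Xb$ that is contained in $\Omega$, and let $\delta_Z$ be the distribution $\phi\mapsto\int_Z\phi\,d\mu_Z$. If $u-\log|s_Z|$ is smooth, then the Poincar\'e--Lelong formula gives
\[
\Delta_\theta u=-2\pi\delta_Z+u^\sharp
\]
with $u^\sharp$ smooth. In particular, $\eta_{Z,\eps}:=\delta_Z+\frac1{2\pi}\Delta_\theta w_{Z,\eps}$ is a smooth function. It is supported in the tube $|s_Z|\le2\eps$ and tends to $\delta_Z$ as $\eps\to0^+$. We define
\begin{equation}\label{eq:tube}
\bg(Z):=\lim_{\eps\to0^+}\bg(\eta_{Z,\eps}).
\end{equation}

\begin{proposition}\label{prop:local}
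Let $u$ have compact support in $\Omega$, and suppose that $u-\log|s_Z|$ is smooth on $\Xb$.
\begin{enumerate}
\item The limit \eqref{eq:tube} exists, and $\langle g,u\rangle=-2\pi\bg(Z)+\bg(u^\sharp)$.
\item If $Z\not\subset S$, then the limit \eqref{eq:gZ} exists and agrees with \eqref{eq:tube}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For small $\eps$ we have $u-w_{Z,\eps}\in C_c^\infty(\Omega)$, so \eqref{eq:weak} gives
\[
\langle g,u\rangle-\langle g,w_{Z,\eps}\rangle=\bg(u^\sharp)-2\pi\bg(\eta_{Z,\eps}).
\]
The claim follows from Lemma \ref{lem:exist} (2).

\noindent
(2) Since $Z$ is compact, we can extend $G$ by zero to $Z\times\Xb$. Outside of the support of $U_0$ and $U_1$, we modify $\rho$ so that it is smooth on $Z\times\Xb$ and positive off the diagonal. Set
\[
G_Z(w):=\int_ZG(z,w)\,d\mu_Z(z),\qquad R_Z(w):=\int_ZR(z,w)\,d\mu_Z(z).
\]
Then $\Delta_\theta G_Z=\delta_Z-R_Z$, so $u+2\pi G_Z$ has the smooth Laplacian $u^\sharp-2\pi R_Z$ and lies in $C_c^\infty(\Omega)$. By \eqref{eq:weak} and part (1), the value \eqref{eq:tube} is
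\begin{equation}\label{eq:potential}
\bg(Z)=\langle g,G_Z\rangle+\bg(R_Z).
\end{equation}
Moreover, $\rho^{1-d}\le C_0(G+C_0)$ on $Z\times\Xb$ for some constant $C_0$, and hence $\int_Z\rho^{1-d}d\mu_Z\ll1+|\log|s_Z||$. Lemma \ref{lem:L1} now yields
\begin{equation}\label{eq:finite}
\int_X\int_Z\left(1+|\log(\rho)|+\rho^{1-d}\right)d\mu_Z\,d\mu<\infty .
\end{equation}

Consider the absolutely convergent integrals
\[
J(\eps,\eps'):=\int_Z\int_X\chi_\eps(z)\chi_{\eps'}(w)g(w)G(z,w)\,d\mu(w)d\mu_Z(z).
\]
We claim that they have a limit as $(\eps,\eps')\to(0,0)$ without restriction.

By \cite{Hi}, there are a resolution $M\to Z\times\Xb$ and a normal crossing divisor $N\subset M$, containing the preimages of $(Z\cap S)\times\Xb$ and $Z\times S$, such that the following two ideals are locally principal with zeros in $N$. The first is the pullback of the ideal of the diagonal. The second is generated by the maximal minors of the differential of $M\to\Xb\times\Xb$. To arrange this, principalize both on an arbitrary resolution, and note that a further modification replaces the second ideal by its pullback times the Jacobian.

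The density of $d\mu_Z\,d\mu_0$ on $M$ is the squared length of the vector of maximal minors in a smooth Hermitian metric. It is therefore the squared absolute value of a monomial times a smooth positive function. By Lemma \ref{lem:distance}, the same is true of $\rho$. Together with \eqref{eq:mu} and Lemma \ref{lem:tame}, this shows that $\rho$ and $d\mu_Z\,d\mu$ are tame on $M$. So are $A_1:=|s_S(z)|$ and $A_2:=|s_S(w)|$.

We apply Proposition \ref{prop:pv} to each of the two terms of $G$ in \eqref{eq:hadamard}, taking
\[
(d\nu,A_0,F):=\left(\rho^{1-d}d\mu_Z\,d\mu,\ 1,\ U_0\right)\qquad\text{and}\qquad(d\nu,A_0,F):=\left(d\mu_Z\,d\mu,\ \rho,\ U_1\tau_0\right).
\]
The integrability hypothesis holds by \eqref{eq:finite}. In both cases, the functions $\chi(e^{\tau_1}/\eps)\chi(e^{\tau_2}/\eps')F$ form a bounded set and converge pointwise to $F$. This proves the claim.

It remains to compute the two iterated limits. For fixed $\eps'$, dominated convergence gives $\lim_{\eps\to0^+}J(\eps,\eps')=\int_X\chi_{\eps'}gG_Z\,d\mu$. The unrestricted limit is therefore $\langle g,G_Z\rangle$.

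For fixed $\eps$, the functions $G(z,\cdot)$ with $z\in Z\cap\operatorname{supp}(\chi_\eps)$ are uniformly smooth in a neighborhood of $S$. Lemma \ref{lem:exist} (1) and bounded convergence thus give
\[
\lim_{\eps'\to0^+}J(\eps,\eps')=\int_Z\chi_\eps(z)\langle g,G(z,\cdot)\rangle\,d\mu_Z(z).
\]
For $z\notin S$, split $G(z,\cdot)$ into a test function and a part supported near $z$, where $\bg$ is smooth. Then \eqref{eq:hadamard} and \eqref{eq:weak} show that $\langle g,G(z,\cdot)\rangle=\bg(z)-\bg(R(z,\cdot))$. Letting $\eps\to0^+$, we conclude that
\[
\lim_{\eps\to0^+}\int_Z\chi_\eps\,\bg\,d\mu_Z=\langle g,G_Z\rangle+\bg(R_Z).
\]
By \eqref{eq:potential}, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) We have $\log\|f\|=\log|f|+k\psi$, and $\log|f|-\sum_Z\ord_Z(f)\log|s_Z|$ is smooth on $\Xb$. Hence Lemma \ref{lem:exist} applies. A cusp form $h$ as in that lemma exists, because $L$ is the pullback of an ample bundle on the minimal compactification. The cutoff $\chi(\|h\|/\eps)$ does not refer to $\Xb$, so neither does the limit.

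\noindent
(2) The distribution $\phi\mapsto\langle g,\phi\rangle-\langle g,1\rangle\phi(p)$ annihilates constants. Since $\Xb$ is compact and connected, there is a distribution $\bg$, unique up to a constant, with
\begin{equation}\label{eq:defg}
\bg(\Delta_\theta\phi)=\langle g,\phi\rangle-\langle g,1\rangle\phi(p)\qquad\text{for all }\phi\in C^\infty(\Xb).
\end{equation}
It satisfies \eqref{eq:weak} on $\Omega:=\Xb\setminus\{p\}$, and on $\Omega:=\Xb$ if $\langle g,1\rangle=0$. For $f$ with divisor in $\Omega$, write
\begin{equation}\label{eq:split}
\log|f|=\sum_Z\ord_Z(f)u_Z+\phi,
\end{equation}
with $u_Z$ as in Proposition \ref{prop:local} and $\phi\in C^\infty(\Xb)$. By the Poincar\'e--Lelong formula, $\sum_Z\ord_Z(f)u_Z^\sharp+\Delta_\theta\phi=k\kappa_L$, where the smooth function $\kappa_L$ depends only on $\theta$ and on the curvature of $(L,|\cdot|)$. Proposition \ref{prop:local} and \eqref{eq:defg} give
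\[
\langle g,\log|f|\rangle=-2\pi\sum_Z\ord_Z(f)\bg(Z)+k\,\bg(\kappa_L)+\langle g,1\rangle\phi(p).
\]
If $p\notin\Omega$, then $\phi(p)=\log|f(p)|$, and otherwise the last term vanishes. This proves \eqref{eq:main} with $c:=\bg(\kappa_L)+\langle g,\psi\rangle$.
\end{proof}

\section{The invariant Laplacian and the proof of Theorem \ref{thm:invariant}}\label{sec:invariant}

We now take $\Omega=X$ and $\theta=\theta_D$, and we fix $p\in B$. For a distribution $v$ on $X$, let $Gv$ and $Rv$ be obtained by integrating $v$ against the first variable of the kernels in \eqref{eq:hadamard}. Then $\Delta_D(Gv)=v-Rv$, the function $Rv$ is smooth, and both operators preserve compactness of supports.

By a theorem of Malgrange \cite[Chapter III]{Ma}, an elliptic operator with real-analytic coefficients on a connected non-compact manifold is surjective on smooth functions. Using $G$, we see that $\Delta_D$ is also surjective on distributions. Hence \eqref{eq:weak} has a solution $\bg_0$ on $X$. We have no control over its behavior near $B$, and we correct this by adding a harmonic function.

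Let $\mathcal P$ be the space of distributions on $\Xb$ which are pluriharmonic functions in some neighborhood of $B$ and vanish at $p$. Since $\theta_D$ is K\"ahler, $\Delta_D$ maps $\mathcal P$ into the space $\mathcal E'(X)$ of compactly supported distributions. This map is injective. Indeed, an element of the kernel is harmonic or pluriharmonic near each point of $\Xb$, so it is constant by the strong maximum principle.

For $u\in\mathcal P$, choose $\widetilde u\in C^\infty(\Xb)$ that agrees with $u$ near $B$, and put
\[
\Lambda(u):=\langle g,\widetilde u\rangle-\bg_0(\Delta_D\widetilde u).
\]
By \eqref{eq:weak}, this depends only on the germ of $u$ along $B$.

\begin{lemma}\label{lem:correction}
There is a harmonic function $H$ on $X$ such that $(\Delta_Du)(H)=\Lambda(u)$ for all $u\in\mathcal P$.
\end{lemma}

\begin{proof}
We first show that $\mathcal N:=\Delta_D(\ker(\Lambda))$ is weak-$*$ closed in $\mathcal E'(X)$. As $C^\infty(X)$ is a separable Fr\'echet space, the Krein--\v Smulian Theorem \cite[IV.6.4]{Sch} allows us to test this on sequences.

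Suppose that $u_j\in\ker(\Lambda)$ and $v_j:=\Delta_Du_j\to v$. By the Banach--Steinhaus Theorem, the $v_j$ are equicontinuous. In particular they are supported in a fixed compact set, and $Rv_j\to Rv$ in $C_c^\infty(X)$. The distributions $\phi_j:=u_j-Gv_j$ lie in $\ker(\Lambda)$ and satisfy $\Delta_D\phi_j=Rv_j$, so they are smooth.

Choose an open neighborhood $W$ of $B$ which is disjoint from the supports of all $Rv_j$ and each of whose components meets $B$. On $W\setminus B$, the function $\phi_j$ is harmonic and hence real-analytic. Removing $B$ does not disconnect any component of $W$, and $\partial\overline\partial\phi_j$ vanishes near $B$. Thus every $\phi_j$ is pluriharmonic on all of $W$.

Let $m_j:=\max_{\Xb}|\phi_j|$. By interior elliptic estimates on $W$ and on $X$, the sequence $\phi_j/(1+m_j)$ is relatively compact in $C^\infty(\Xb)$. If $(m_j)$ were unbounded, then some limit point would be a non-zero element of $\mathcal P$ annihilated by $\Delta_D$, which is impossible. So a subsequence of $(\phi_j)$ converges in $C^\infty(\Xb)$ to some $\phi\in\mathcal P$ with $\Delta_D\phi=Rv$. By Lemma \ref{lem:exist} (1), we have $\Lambda(\phi)=0$. Therefore $v=\Delta_D(\phi+Gv)\in\mathcal N$, as required.

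If $\Lambda=0$, take $H:=0$. Otherwise pick $u_0\in\mathcal P$ with $\Lambda(u_0)=1$. By injectivity, $\Delta_Du_0\notin\mathcal N$. The Hahn--Banach Theorem yields $H\in C^\infty(X)$ which is annihilated by $\mathcal N$ and satisfies $(\Delta_Du_0)(H)=1$. This gives the stated identity. Applying it to $u\in C_c^\infty(X)\subset\ker(\Lambda)$ shows that $H$ is harmonic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariant}]
Put $\bg:=\bg_0+H$. This distribution satisfies \eqref{eq:weak} on $X$, and by Lemma \ref{lem:correction} it satisfies the identity in \eqref{eq:defg} for all $\phi\in C^\infty(\Xb)$ that are pluriharmonic near $B$.

First let $f$ have weight zero and divisor in $X$. In the decomposition \eqref{eq:split}, the function $\phi$ equals $\log|f|$ near $B$ and is thus pluriharmonic there. Moreover, $\sum_Z\ord_Z(f)u_Z^\sharp+\Delta_D\phi=0$. Hence \eqref{eq:main} follows from Proposition \ref{prop:local} and \eqref{eq:defg}.

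In general, the map
\[
f\mapsto\langle g,\log\|f\|\rangle+2\pi\sum_Z\ord_Z(f)\bg(Z)-\langle g,1\rangle\log|f(p)|
\]
is a homomorphism to $\C$ from the multiplicative group of meromorphic modular forms with divisor in $X$. It vanishes in weight zero, so it factors through the subgroup of $\Z$ formed by the weights. It therefore equals $kc$ for some constant $c$.
\end{proof}

\end{document}
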